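\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\mb}{\mathbf}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Spherical integrals of extensive rank via non-Hermitian orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the Harish-Chandra--Itzykson--Zuber integral in dimension $n$ when one matrix is a projection of rank proportional to $n$ and the other has an arbitrary bounded spectrum. The integral is a Hankel determinant for a family of non-Hermitian orthogonal polynomials, which we analyze uniformly in the spectrum. For couplings below an explicit threshold this gives a closed formula for the integral, accurate up to a factor $1+o(1)$. As a consequence we determine the lower tail of exponential last passage percolation with arbitrary row and column parameters, and of the largest eigenvalue of a complex Wishart matrix with general covariance. We find the rate function at speed $n^2$ and, in the absence of outliers, the probability itself all the way up to the Tracy--Widom window. Finally, for two arbitrary spectra we express the limit of the integral through a static maximization over couplings, in place of Matytsin's hydrodynamic problem.
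\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the spherical integral
\[
\int_{U(n)}\ee^{n\tr(AUBU^*)}\,\dd U ,
\]
where $A,B$ are Hermitian and $\dd U$ is the Haar probability measure. It is the angular part of two-matrix models and of models with an external source, and it is central to matrix inference \cite{MKMZ}. Harish-Chandra, and later Itzykson and Zuber, wrote it as a determinant \cite{HC,IZ}. The terms of that determinant cancel almost completely, so the formula says little when $n$ is large.

When $A$ has rank one, Guionnet and Ma\"ida \cite{GM} found an explicit limit in terms of the $R$-transform of $B$. This was extended to rank $o(n)$ in \cite{HK}. When the rank is \emph{extensive}, that is, of order $n$, the logarithm of the integral is of order $n^2$. Matytsin \cite{Mat} predicted, and Guionnet and Zeitouni \cite{GZ} proved, that its limit is given by the action of a fluid flow carrying the spectrum of $A$ to that of $B$; see \cite{HM} for generalizations. This boundary value problem has been solved only in special cases, see e.g.\ \cite{BBMP}, and the results of \cite{CGM,GN} for general spectra require a small coupling. An explicit evaluation at extensive rank is a long-standing problem. To our knowledge it has remained open even for a projection against an arbitrary $B$. We solve this case here, including the constant term.

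The same computation answers a question in last passage percolation. For identically distributed exponential weights, the lower tail rate function was found by Johansson \cite{J}, and precise asymptotics for homogeneous models are in \cite{DIK,BCMS}. For weights with row and column parameters, Emrah and Janjigian \cite{EJ} found the upper tail rate function, but obtained only estimates for the lower tail. The situation for the largest eigenvalue of a Wishart matrix is similar. Its lower tail is known for scalar covariance \cite{VMB}, while \cite{Mai} treats the upper tail for general covariance.

Our method comes from the work of Barhoumi and Duits \cite{BD} on $q^{\mathrm{Volume}}$ lozenge tilings, which builds on \cite{DK,CDKL}. They reduce their model to non-Hermitian orthogonal polynomials whose weight is a long product of linear factors. The derivative of their phase function is a square root, with one conjugate pair of branch points, times a superposition of simple fractions over the zeros of the weight. The inequalities needed for steepest descent come from the mapping properties of this function. We apply this idea to a product with \emph{arbitrary} real factors, and we do not replace the product by a continuous limit. The new observation is that, after an affine change of variable, a single system of contours works for all such weights.

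\subsection{General set-up}
Let $r,s\ge1$ and $n=r+s$. Let $B$ be diagonal with entries $b_1\ge\dots\ge b_n$, and let $\Pi$ be a uniformly distributed orthogonal projection of rank $r$ in $\C^n$. For $\theta>0$ put
\[
I(\theta):=\mathbb E\,\ee^{\theta\tr(\Pi B)} .
\]
This covers every $A$ with two distinct eigenvalues, and the scale of interest is $\theta\asymp n$. Define
\begin{equation}\label{eq:Z}
W(z):=\frac{\ee^{\theta z}}{\prod_{l=1}^n(z-b_l)},\qquad
Z(\theta):=(-1)^{\binom r2}\det\left[\frac1{2\pi\ii}\oint z^{i+j}W(z)\,\dd z\right]_{i,j=0}^{r-1},
\end{equation}
where the contour encircles all the $b_l$. With $\mathsf G(n+1)=\prod_{j<n}j!$ we have the classical identity
\begin{equation}\label{eq:IZ}
I(\theta)=\frac{\mathsf G(n+1)}{\mathsf G(r+1)\mathsf G(s+1)}\;\theta^{-rs}Z(\theta),
\end{equation}
whose proof is recalled in Section \ref{sec:identities}. In particular $Z>0$. Hence there is a unique monic polynomial $P_r$ of degree $r$ with
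\begin{equation}\label{eq:ortho}
\oint z^jP_r(z)W(z)\,\dd z=0,\qquad j=0,\dots,r-1 .
\end{equation}
Differentiation in $\theta$ shifts the moments by one. By Cramer's rule, $\partial_\theta\log Z$ is therefore the sum of the zeros of $P_r$.

\subsection{Specialization to last passage percolation}
Let $w_{ij}$, for $i\le r$ and $j\le s$, be independent exponential variables with rates $p_i+q_j>0$. Let $\mc L$ be the largest total weight of an up-right path from $(1,1)$ to $(r,s)$. If $b$ is the decreasing rearrangement of $(p_1,\dots,p_r,-q_1,\dots,-q_s)$, then
\begin{equation}\label{eq:LPP}
\mathbb P(\mc L\le x)=\ee^{-x\sum_ip_i}\prod_{i,j}(p_i+q_j)\;Z(x).
\end{equation}
This is also verified in Section \ref{sec:identities}. When all $q_j=0$, the variable $\mc L$ has the law of the largest eigenvalue of $XX^*$, where $X$ has $s$ independent complex Gaussian columns with covariance $\mathrm{diag}(1/p_i)$ \cite{BBP,BP}.

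\section{Statement of Results}

The formulas for a projection are all written in terms of one point $z_+$ of the upper half-plane. We first identify this point. We then give the asymptotics of $P_r$, of the integral and of the lower tail, and finally turn to arbitrary spectra.

\subsection{Identification of the endpoints}
For $\mu\in\R$ and $\Delta>0$ write
\[
z_\pm:=\mu\pm\ii\Delta,\qquad \xi_l:=b_l-\mu=\Delta\sinh t_l,\qquad E_l:=|z_+-b_l|=\Delta\cosh t_l,
\]
and consider the system
\begin{equation}\label{eq:gap}
\sum_{l=1}^n\frac{\xi_l}{E_l}=r-s,\qquad \sum_{l=1}^n\frac1{E_l}=\theta .
\end{equation}
These are the number and gap equations of the BCS theory of superconductivity. Gaudin \cite{Ga} obtained them from an electrostatic problem with the same external field as ours. Set
\[
H(z):=\sum_{l=1}^n\frac1{E_l(z-b_l)},\qquad M:=H(z_+),\qquad \mc N:=\sum_{l=1}^n\frac{\Delta^3}{E_l^3}=\Delta^2|\im M| .
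\]
If $b_r>b_{r+1}$, let $\theta_*$ be the minimum of $\sum_l|b_l-\mu|^{-1}$ over $\mu\in(b_{r+1},b_r)$, and let $\mu_*$ be the minimizer. If $b_r=b_{r+1}$, let $\theta_*=\infty$.

\begin{proposition}\label{prop:gap}
For $0<\theta<\theta_*$ the system \eqref{eq:gap} has a unique solution. It depends smoothly on $\theta$, and
\begin{equation}\label{eq:flow}
\frac{\dd z_+}{\dd\theta}=-\frac1M .
\end{equation}
As $\theta$ increases from $0$ to $\theta_*$, $\Delta$ decreases from $\infty$ to $0$. If $\theta_*<\infty$, then $\mu\to\mu_*$ as $\theta\to\theta_*$.
\end{proposition}

From now on $(\mu,\Delta)$ denotes this solution, unless we say otherwise.

\subsection{Asymptotics of $P_r$}
Let $\Sigma_0$ be the segment $[z_-,z_+]$. Let $\Sigma_R$ (for $\varrho\ge0$) and $\Sigma_L$ (for $\varrho\le0$) be the pairs of arcs
\begin{equation}\label{eq:arcs}
z=\mu+\Delta\sinh(\varrho+\ii\vartheta),\qquad \cos2\vartheta=-\frac{2\varrho}{\sinh2\varrho},\qquad \frac\pi4<|\vartheta|\le\frac\pi2 .
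\end{equation}
The upper arcs of $\Sigma_R$ and $\Sigma_L$ leave $z_+$ at angles $\pi/6$ and $5\pi/6$. They go to infinity in the directions $\pi/4$ and $3\pi/4$. Put $\Sigma=\Sigma_0\cup\Sigma_R\cup\Sigma_L$, and let $\Omega$ be the domain bounded by $\Sigma_0\cup\Sigma_R$ that contains $(\mu,\infty)$.

Fix a simple arc $\gamma_0$ in $\Omega$ from $z_-$ to $z_+$ which is symmetric in $\R$ and crosses $\R$ once, to the right of $b_1$. Within distance $\Delta/2$ of $z_\pm$ we take it to be a straight segment in the direction $\ee^{\mp\ii\pi/6}$. Let
\[
R(z):=\sqrt{(z-z_+)(z-z_-)}\sim z,\qquad a(z):=\Big(\frac{z-z_+}{z-z_-}\Big)^{1/4}\to1\qquad(z\to\infty)
\]
have their cuts on $\gamma_0$. Let $G$ be the analytic function on $\C\setminus\gamma_0$ with $2G'/G=RH-W'/W$ and $G\sim z^r$; its existence is part of Lemma \ref{lem:g}. Finally, put
\begin{equation}\label{eq:E}
\mc E:=r\mu+\frac12\sum_l(\xi_l+E_l)-\frac{\theta\Delta^2}4 .
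\end{equation}

\begin{theorem}\label{thm:poly}
For every $K\ge1$ there is an $\mc N_0$ with the following property. If $0<\theta<\theta_*$, $|M|\le K|\im M|$ and $\mc N\ge\mc N_0$, then
\begin{equation}\label{eq:Pasymp}
P_r(z)=G(z)\left(\frac{a(z)+a(z)^{-1}}2+O(\mc N^{-1})\right)
\end{equation}
for $z\notin\Omega$ with $\operatorname{dist}(z,\Sigma)\ge\Delta$, and
\begin{equation}\label{eq:trace}
\frac{\dd}{\dd\theta}\log Z=\mc E-\frac1{12}\frac{\dd}{\dd\theta}\log\big(\Delta^2|M|\big)+O(\Delta\,\mc N^{-2}).
\end{equation}
The implied constants depend only on $K$.
\end{theorem}

\subsection{Asymptotics of the spherical integral}
Define
\begin{equation}\label{eq:F}
\mc F:=\theta r\mu+\frac\theta2\sum_l(\xi_l+E_l)-\frac{\theta^2\Delta^2}8-rs\log\frac\Delta2+\frac{r-s}2\sum_lt_l-\frac12\sum_{l,m=1}^n\log\Big(2\cosh\frac{t_l+t_m}2\Big).
\end{equation}

\begin{theorem}\label{thm:main}
Fix $L\ge2$ and suppose that $|b_l|\le L$ for all $l$ and $r,s\ge n/L$. Let $0<\theta<\theta_*$, and assume one of the following:
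\begin{enumerate}
\item[(i)] $\Delta\ge1/L$;
\item[(ii)] $b_r>b_{r+1}$ and $|b_l-\mu_*|\ge1/L$ for all $l$.
\end{enumerate}
There is a constant $C$ such that, whenever $n\min(1,\Delta^3)\ge C$,
\begin{equation}\label{eq:main}
I(\theta)=\frac{\mathsf G(n+1)\,\theta^{-rs}}{\mathsf G(r+1)\mathsf G(s+1)}\;\ee^{\mc F+\zeta'(-1)}\left(\frac{\Delta^2|M|}4\right)^{-\frac1{12}}\left(1+O\Big(\frac{\log n}n+\frac1{n\Delta^3}\Big)\right).
\end{equation}
Here $\zeta$ is the Riemann zeta function. Both $C$ and the implied constant depend only on $L$.
\end{theorem}

Expressions of the shape \eqref{eq:F} are familiar from the formal solution of external field models \cite{BG}. The power $-1/12$ has the form of the genus one term in \cite{ACKM}.

\begin{remark}
Suppose that $r/n\to\alpha\in(0,1)$ and that the spectral measure of $B$ converges to $\nu$. Suppose also that $\nu$ has a density bounded below near the point $y_0$ with $\nu([y_0,\infty))=\alpha$. Then (i) holds for all $\theta=O(n)$, with a suitable $L$ and for large $n$. Indeed, if $\Delta\to0$, the first equation in \eqref{eq:gap} forces $\mu\to y_0$, and the second then gives $\theta/n\to\infty$. So \eqref{eq:main} holds at every coupling, and there is no analogue of the rank one phase transition of \cite{GM}.
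\end{remark}

\subsection{Asymptotics of the lower tail}
In the setting of \eqref{eq:LPP}, write $x_*=\theta_*$ and let $\Delta(y)$ be the solution of \eqref{eq:gap} for $\theta=y$. Put
\[
\mc J(x):=\frac14\int_x^{x_*}(y-x)\,\Delta(y)^2\,\dd y\quad(0<x<x_*),\qquad \mc J(x):=0\quad(x\ge x_*).
\]

\begin{theorem}\label{thm:LPP}
Fix $L\ge2$ and suppose that $|p_i|,|q_j|\le L$, $p_i+q_j\ge1/L$ and $r,s\ge n/L$.
\begin{enumerate}
\item[(a)] As $n\to\infty$, uniformly in $x>0$ and in the parameters,
\[
\log\mathbb P(\mc L\le x)=-\mc J(x)+o(n^2).
\]
\item[(b)] Suppose that condition {\rm(ii)} of Theorem \ref{thm:main} holds. Then for $0<x\le x_*-Cn^{1/3}$, with $\Delta$ and $M$ evaluated at $\theta=x$,
\[
\mathbb P(\mc L\le x)=\ee^{\zeta'(-1)}\left(\frac{\Delta^2|M|}4\right)^{-\frac1{12}}\ee^{-\mc J(x)}\left(1+O\Big(\frac{\log n}n+\frac{n^{1/2}}{(x_*-x)^{3/2}}\Big)\right).
\]
Without {\rm(ii)}, the same formula holds for large $n$, with error $O(n^{-1}\log n)$, whenever $x<x_*$ and $\Delta(x)\ge1/L$.
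\end{enumerate}
The constants depend only on $L$.
\end{theorem}

\begin{remark}
Condition (ii) is the usual assumption that there are no outliers. As a check, take $r=s$ and $p_i=q_j=\frac12$. Then $x_*=4r$ and $\Delta^2=4r^2/x^2-\frac14$. At $x=4r-2^{4/3}r^{1/3}\tau$ the main term in (b) tends to $2^{1/24}\ee^{\zeta'(-1)}\tau^{-1/8}\ee^{-\tau^3/12}$. This is the left tail of the Tracy--Widom law, with the constant established in \cite{DIK,BBD}.
\end{remark}

\subsection{Arbitrary spectra}
In BCS theory, \eqref{eq:E} is the extremal value of a functional of occupation numbers. This suggests a formula in which neither matrix is a projection. For a probability measure $\pi$ on $\R^2$, let $\mc Q(\pi)\in[0,1]$ be the Hellinger affinity $\int\sqrt{\dd\rho\,\dd\rho'}$ of
\[
\rho=\pi(\dd x,\dd y)\,\pi(\dd x',\dd y')\qquad\text{and}\qquad\rho'=\pi(\dd x,\dd y')\,\pi(\dd x',\dd y).
\]
If $\pi$ is finitely supported, then $\mc Q(\pi)=\sum\sqrt{\pi_{ij}\pi_{i'j'}\pi_{ij'}\pi_{i'j}}$.

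\begin{theorem}\label{thm:static}
Let $\dd U$ be the Haar probability measure on $O(n)$ if $\beta=1$ and on $U(n)$ if $\beta=2$. Let $A_n,B_n$ be real diagonal matrices of bounded norm whose spectral measures converge weakly to $\nu_A,\nu_B$. Then
\[
\lim_{n\to\infty}\frac2{\beta n^2}\log\int\ee^{\frac{\beta n}2\tr(A_nUB_nU^*)}\dd U=\int_0^1\Lambda(u)\,\frac{\dd u}u ,
\]
where
\[
\Lambda(u):=\sup_\pi\left\{u\int xy\,\dd\pi-\frac{1-\mc Q(\pi)}2\right\}
\]
and the supremum is over all couplings $\pi$ of $\nu_A$ and $\nu_B$.
\end{theorem}

If $\nu_A=\alpha\delta_1+(1-\alpha)\delta_0$, a coupling is a function $0\le f\le1$ with $\int f\,\dd\nu_B=\alpha$. The quantity to be maximized is then
\[
u\int yf\,\dd\nu_B+\Big(\int\sqrt{f(1-f)}\,\dd\nu_B\Big)^2-\alpha(1-\alpha),
\]
which is the BCS functional.

The existence of the limit in Theorem \ref{thm:static} is due to \cite{GZ}. The formula for it is new as far as we know. Its proof does not use orthogonal polynomials, and it gives only the leading order. We do not obtain an analogue of \eqref{eq:main} for two arbitrary spectra or for the orthogonal group.

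\subsection{Overview of the rest of the paper}
Section \ref{sec:identities} proves \eqref{eq:IZ}, \eqref{eq:LPP} and Proposition \ref{prop:gap}. Section \ref{sec:g} constructs the $g$-function, which is used in Section \ref{sec:RH} to prove Theorem \ref{thm:poly}. Theorems \ref{thm:main} and \ref{thm:LPP} are proved in Section \ref{sec:int}, and Theorem \ref{thm:static} in Section \ref{sec:static}. We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants.

\section{Proof of the identities and of Proposition \ref{prop:gap}}\label{sec:identities}

By continuity it suffices to prove \eqref{eq:IZ} and \eqref{eq:LPP} for distinct $b_l$. The residue theorem and the Cauchy--Binet formula give
\begin{equation}\label{eq:subsets}
Z(\theta)=\sum_{|S|=r}\frac{\exp(\theta\sum_{l\in S}b_l)}{\prod_{l\in S,\,m\notin S}(b_l-b_m)} .
\end{equation}
The formula of \cite{HC,IZ} reads
\[
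\int_{U(n)}\ee^{\tr(AUBU^*)}\dd U=\frac{\mathsf G(n+1)\det[\ee^{a_ib_l}]}{\prod_{i<j}(a_i-a_j)(b_i-b_j)} .
\]
Expand the determinant along its first $r$ rows, and let $a_1,\dots,a_r\to\theta$ and $a_{r+1},\dots,a_n\to0$. Comparison with \eqref{eq:subsets} gives \eqref{eq:IZ}.

For \eqref{eq:LPP}, put $X_i=\ee^{-\epsilon p_i}$ and $Y_j=\ee^{-\epsilon q_j}$. Let $\mc L_\epsilon$ be the last passage time for geometric weights with parameters $X_iY_j$. By the RSK correspondence \cite{BR} and the branching rule for Schur functions,
\[
\frac{\mathbb P(\mc L_\epsilon\le\ell)}{\prod_{i,j}(1-X_iY_j)}=\sum_{\lambda_1\le\ell}s_\lambda(X)s_\lambda(Y)=\prod_iX_i^\ell\cdot s_{(\ell^r)}(X^{-1},Y).
\]
The bialternant formula gives $s_{(\ell^r)}(y)=\sum_{|S|=r}\prod_{l\in S}y_l^\ell\prod_{l\in S,m\notin S}(1-y_m/y_l)^{-1}$, and here $y_l=\ee^{\epsilon b_l}$. Take $\ell=\lfloor x/\epsilon\rfloor$ and let $\epsilon\to0$. Since $\epsilon\mc L_\epsilon\to\mc L$ in law, \eqref{eq:LPP} follows from \eqref{eq:subsets}.

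\begin{proof}[Proof of Proposition \ref{prop:gap}]
Put $S_0=\sum E_l^{-3}$ and $S_1=\sum\xi_lE_l^{-3}$, so that $M=-S_1-\ii\Delta S_0$. For arbitrary $(\mu,\Delta)$,
\[
\dd\sum\frac{\xi_l}{E_l}=-\Delta^2S_0\,\dd\mu-\Delta S_1\,\dd\Delta,\qquad \dd\sum\frac1{E_l}=S_1\,\dd\mu-\Delta S_0\,\dd\Delta .
\]
The first sum decreases in $\mu$ from $n$ to $-n$. So the first equation in \eqref{eq:gap} has a unique smooth solution $\mu(\Delta)$. Define $\theta(\Delta)$ by the second equation. Along this curve the two differentials combine to $M\,\dd z_+=-\dd\theta$. This is \eqref{eq:flow}, and it gives
\begin{equation}\label{eq:dDelta}
\frac{\dd\Delta}{\dd\theta}=-\frac{\Delta S_0}{|M|^2}<0 .
\end{equation}
Since $\theta\le n/\Delta$, we have $\theta\to0$ as $\Delta\to\infty$.

As $\Delta\to0$, the first equation forces all limit points of $\mu(\Delta)$ into $[b_{r+1},b_r]$. If $b_r=b_{r+1}$, then $\theta\ge1/E_r\to\infty$. Otherwise, divide the first equation by $\Delta^2$ and write it as
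\begin{equation}\label{eq:balance}
\sum_{l\le r}\frac1{E_l(E_l+\xi_l)}-\sum_{l>r}\frac1{E_l(E_l-\xi_l)}=0 .
\end{equation}
At either endpoint of $[b_{r+1},b_r]$ exactly one of the two sums would blow up, so the limit points are interior. At such a point \eqref{eq:balance} becomes $\sum\operatorname{sgn}(\xi_l)\xi_l^{-2}=0$, which characterizes $\mu_*$. Hence $\mu\to\mu_*$ and $\theta\to\theta_*$.
\end{proof}

\section{Construction of the $g$-function}\label{sec:g}

The substitution $z\mapsto(z-\mu)/\Delta$, $b_l\mapsto\xi_l/\Delta$, $\theta\mapsto\theta\Delta$ preserves \eqref{eq:gap}, $\mc N$ and $\Delta^2M$. It moves the zeros of $P_r$ by the same affine map. In this section and the next we therefore take $\mu=0$ and $\Delta=1$. Then $z_\pm=\pm\ii$ and $E_l=\sqrt{1+b_l^2}$, and $\Sigma$ is a fixed contour. Orient $\gamma_0$ upward. As usual, the $+$ side of a contour is on its left.

\begin{lemma}\label{lem:g}
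The function $G$ exists, has no zeros, and satisfies $G(z)=z^r(1-\mc E/z+O(z^{-2}))$ at infinity. There is a real $\kappa\ne0$ with $G_+G_-W=\kappa$ on $\gamma_0$. The function $h:=G^2W/\kappa$ satisfies
\[
h=\ee^{2\phi},\qquad\phi(z):=\frac12\int_\ii^zR(w)H(w)\,\dd w,\qquad h(\bar z)=\overline{h(z)} .
\]
\end{lemma}

\begin{proof}
Let $2g':=RH-W'/W=RH-\theta+\sum_l(z-b_l)^{-1}$. Each $b_l$ lies to the left of $\gamma_0$, so $R(b_l)=-E_l$ and the poles at $b_l$ cancel. Thus $g'$ is analytic and bounded on $\C\setminus\gamma_0$. Using $R=z+1/(2z)+O(z^{-3})$ and \eqref{eq:gap},
\[
2g'(z)=\Big(\sum_l\frac1{E_l}-\theta\Big)+\frac1z\sum_l\Big(\frac{b_l}{E_l}+1\Big)+\frac1{z^2}\sum_l\Big(\frac{b_l^2+\frac12}{E_l}+b_l\Big)+\dots=\frac{2r}z+\frac{2\mc E}{z^2}+O(z^{-3}).
\]
As $r$ is an integer, $G=\ee^g$ is single-valued. It has finite nonzero limits at $\pm\ii$.

On $\gamma_0$, the logarithmic derivative of $G_+G_-W$ is $\frac12(R_++R_-)H=0$. So this product is a constant $\kappa$, equal to the value of $G^2W$ at both $\ii$ and $-\ii$. These two values are conjugate, so $\kappa$ is real. Finally, $h(\ii)=1$ and $h'/h=RH$.
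\end{proof}

The next lemma is the reason that no assumption on the $b_l$ is needed.

\begin{lemma}\label{lem:sign}
For every $\delta\in(0,\frac12)$ there is a $c>0$, depending only on $\delta$, such that for $|z-\ii|\ge\delta$ and $|z+\ii|\ge\delta$,
\[
|h(z)|\le\ee^{-c\,\mc N(1+|z|)}\quad\text{on }\Sigma_L,\qquad |h(z)|^{-1}\le\ee^{-c\,\mc N(1+|z|)}\quad\text{on }\Sigma_0\cup\Sigma_R .
\]
\end{lemma}

\begin{proof}
By symmetry we may take $\im z\ge0$. With $z=\sinh t$, a primitive of $R$ is $\pm\frac14(\sinh2t+2t)$. By \eqref{eq:arcs} its real part vanishes on $\Sigma$. Hence, moving away from $\ii$ along any of the three curves, $R\,\dd z=\ii\epsilon|R|\,|\dd z|$ with a constant sign $\epsilon$. On $\Sigma_0$ we have $R<0$, so $\epsilon=1$. From $R\sim z$ at infinity we get $\epsilon=1$ on $\Sigma_R$ and $\epsilon=-1$ on $\Sigma_L$.

Since $|z-b_l|^2\le(1+|z|^2)E_l^2$,
\[
-\im H(z)=\im z\sum_l\frac1{E_l|z-b_l|^2}\ge\frac{\mc N\im z}{1+|z|^2}.
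\]
Therefore
\[
\epsilon\,\dd\log|h|=-|R|\im H\,|\dd z|\ge\mc N\,\frac{|1+z^2|^{1/2}\im z}{1+|z|^2}\,|\dd z| .
\]
The fraction on the right is positive except at $\ii$ and $0$, and it has a positive limit at infinity along the arcs. Integrating from $\ii$ gives the result.
\end{proof}

\section{Proof of Theorem \ref{thm:poly}}\label{sec:RH}

We apply the Deift--Zhou method \cite{De} to the first row of the Fokas--Its--Kitaev problem \cite{FIK}, following the steps of \cite[Section 5]{BD}. Throughout this section, constants depend only on $K$. Write
\[
\mb L(x):=\begin{bmatrix}1&0\\x&1\end{bmatrix},\qquad\mb U(x):=\begin{bmatrix}1&x\\0&1\end{bmatrix},\qquad\mb J:=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad\sigma_3:=\begin{bmatrix}1&0\\0&-1\end{bmatrix}.
\]

\subsection{Normalized Riemann--Hilbert problem}
The weight $W$ decays exponentially between the two arcs of $\Sigma_L$. So the contour in \eqref{eq:ortho} can be deformed to $\gamma:=\Sigma_L\cup\gamma_0$, oriented upward. Define the row vector
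\[
\mb T(z):=\left(\frac{P_r(z)}{G(z)},\ \frac{G(z)}{2\pi\ii\,\kappa}\int_\gamma\frac{P_r(w)W(w)}{w-z}\,\dd w\right).
\]
It is analytic and bounded off $\gamma$. By \eqref{eq:ortho}, $\mb T=(1,0)+O(1/z)$ at infinity. By Lemma \ref{lem:g}, $\mb T_+=\mb T_-\mb U(h)$ on $\Sigma_L$, and on $\gamma_0$
\[
\mb T_+=\mb T_-\begin{bmatrix}1/h_+&1\\0&1/h_-\end{bmatrix}=\mb T_-\,\mb L(1/h_-)\,\mb J\,\mb L(1/h_+).
\]

\subsection{Opening lenses}
The arc $\gamma_0$ divides $\Omega$ into a bounded part $\Omega_+$ and an unbounded part $\Omega_-$. Since $1/W$ is entire, $1/h$ is analytic in both parts, and it decays exponentially at infinity in $\Omega_-$. Put $\mb S:=\mb T\,\mb L(\mp1/h)$ in $\Omega_\pm$ and $\mb S:=\mb T$ elsewhere.

Orient $\Sigma_0$ upward, and orient $\Sigma_R$ so that $\Omega$ is on its left. Then $\mb S=(1,0)+O(1/z)$ at infinity. Its jump matrices are $\mb J$ on $\gamma_0$, $\mb L(1/h)$ on $\Sigma_0\cup\Sigma_R$, and $\mb U(h)$ on $\Sigma_L$.

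\subsection{Global parametrix}
The matrix
\[
\mb N:=\begin{bmatrix}\frac{a+a^{-1}}2&\frac{a-a^{-1}}{2\ii}\\[2pt]-\frac{a-a^{-1}}{2\ii}&\frac{a+a^{-1}}2\end{bmatrix}
\]
has determinant $1$, has jump $\mb J$ on $\gamma_0$, and tends to the identity at infinity. It is bounded away from $\pm\ii$, with a bound that does not depend on the position of $\gamma_0$.

\subsection{Local parametrices}
For $|z-\ii|\le\frac12$ we have $|z-b_l|\ge E_l/2$. Hence $|H(z)-M|\le2\mc N|z-\ii|\le2|M|\,|z-\ii|$, and
\[
-\tfrac32\phi(z)=-\tfrac12M(z-\ii)R(z)\big(1+O(z-\ii)\big),
\]
where the last factor is analytic. So $\eta:=(-\frac32\phi)^{2/3}$ is conformal in a disc of fixed radius about $\ii$, with $\eta(z)=\eta'(\ii)(z-\ii)(1+O(z-\ii))$ and $|\eta'(\ii)|\asymp|M|^{2/3}$.

On $\Sigma_L$, the argument of $(z-\ii)R$ tends to $-\pi/2$ as $z\to\ii$. We may thus choose the branch of $\eta$ so that the images of $\Sigma_L$, $\Sigma_0$, $\gamma_0$, $\Sigma_R$ are tangent to the rays with arguments
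\[
\omega,\quad\omega+\tfrac{2\pi}3,\quad\omega+\pi,\quad\omega-\tfrac{2\pi}3,\qquad\text{where }\omega:=\tfrac23\arg(\ii M).
\]
The hypothesis on $M$ gives $|\omega|\le\frac23\arccos(1/K)<\frac\pi3$. Fix $\delta=\delta(K)$ so small that, in $|z-\ii|\le\delta$, each image curve stays within a fixed angle less than $\pi/3$ of the corresponding ray with $\omega=0$.

We use the Airy model solution $\mb A(\eta)$, see \cite[Section 7.6]{De}. It has determinant $1$ and is the restriction of an entire function in each of four sectors. Its jumps are $\mb U(1)$ on $\R_+$, $\mb J$ on $\R_-$, and $\mb L(1)$ on $\ee^{\pm2\pi\ii/3}\R_+$, with all rays except $\R_+$ oriented towards $0$. At infinity,
\begin{equation}\label{eq:airy}
\mb A(\eta)=\frac{\eta^{-\sigma_3/4}}{\sqrt2}\begin{bmatrix}1&\ii\\\ii&1\end{bmatrix}\Big(\mb I+\frac{\mb A_1}{\eta^{3/2}}+O(\eta^{-3})\Big)\ee^{-\frac23\eta^{3/2}\sigma_3},\qquad\mb A_1=\frac1{48}\begin{bmatrix}1&6\ii\\6\ii&-1\end{bmatrix}.
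\end{equation}
Move the four rays onto the four image curves by analytic continuation, and cut the powers of $\eta$ along $\eta(\gamma_0)$. Then \eqref{eq:airy} still holds uniformly. Indeed, the expansion satisfies the jump $\mb J$ exactly. The triangular jumps, conjugated by the exponential in \eqref{eq:airy}, are exponentially close to $\mb I$ in the sectors that are swept out.

For $|z-\ii|\le\delta$ put
\[
\mb P:=\left(\mb N\,\frac1{\sqrt2}\begin{bmatrix}1&-\ii\\-\ii&1\end{bmatrix}\eta^{\sigma_3/4}\right)\mb A(\eta)\,\ee^{-\phi\sigma_3}.
\]
The factor in parentheses has no jump and at most a square root singularity at $\ii$, so it is analytic. Therefore $\mb P$ is bounded and has the same jumps as $\mb S$. Since $|M|\ge\mc N$, on the circle $|z-\ii|=\delta$ we have
\begin{equation}\label{eq:match}
\mb P\mb N^{-1}=\mb I+\mb D+O(\mc N^{-2}),\qquad\mb D:=-\frac2{3\phi}\,\mb N\mb A_1\mb N^{-1}=O(\mc N^{-1}).
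\end{equation}
In the disc about $-\ii$ put $\mb P(z):=\overline{\mb P(\bar z)}$ and $\mb D(z):=\overline{\mb D(\bar z)}$.

\subsection{Small norm Riemann--Hilbert problem}
Let $\mb R:=\mb S\mb P^{-1}$ in the two discs and $\mb R:=\mb S\mb N^{-1}$ outside them. The jump contour of $\mb R$ consists of the two circles, oriented clockwise, and the part of $\Sigma$ outside the discs. It depends only on $K$.

By Lemma \ref{lem:sign} and \eqref{eq:match}, the jump matrix $\mb V$ satisfies $\|\mb V-\mb I\|=O(\mc N^{-1})$ in $L^1$, $L^2$ and $L^\infty$. Off the circles these norms are $O(\ee^{-c\mc N})$. We have
\[
\mb R(z)=(1,0)+\frac1{2\pi\ii}\int\frac{\mb R_-(w)(\mb V(w)-\mb I)}{w-z}\,\dd w ,
\]
and the Cauchy operator of the fixed contour is bounded on $L^2$. For $\mc N\ge\mc N_0$ it follows that $\|\mb R_--(1,0)\|_{L^2}=O(\mc N^{-1})$. Outside $\Omega$ and the discs, $P_r/G$ is the first entry of $\mb R\mb N$. This proves \eqref{eq:Pasymp}.

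Now let $z\to\infty$ along the imaginary axis, where $\mb N_{11}=1+O(z^{-2})$. Then $P_r/G=1+\chi/z+o(1/z)$, with
\[
\chi=-\frac1{2\pi\ii}\int(\mb V-\mb I)_{11}\,\dd w+O(\mc N^{-2})=2\re\operatorname*{Res}_{z=\ii}\mb D_{11}+O(\mc N^{-2}).
\]
By Lemma \ref{lem:g}, the sum of the zeros of $P_r$ is $\mc E-\chi$.

\subsection{The first correction}
Multiplying out, $(\mb N\mb A_1\mb N^{-1})_{11}=(7a^2-5a^{-2})/96$, and $a^{\pm2}=(z\mp\ii)/R$. Write $v=z-\ii$ and $M':=H'(z_+)$. Then
\[
\mb D_{11}=\frac{10\ii-2v}{144\,R\phi},\qquad R\phi=\frac{2\ii}3Mv^2\left(1+\Big(\frac2{5\ii}+\frac{3M'}{5M}\Big)v+O(v^2)\right).
\]
The residue of $\mb D_{11}$ at $v=0$ is $(\ii-M'/M)/(16M)$. Undoing the normalization, we obtain
\begin{equation}\label{eq:corr}
\frac{\dd}{\dd\theta}\log Z=\mc E+\frac18\re\Big(\frac{M'}{M^2}-\frac{\ii}{\Delta M}\Big)+O(\Delta\mc N^{-2})=\mc E+\frac18\Big(\re\frac{M'}{M^2}+\frac{S_0}{|M|^2}\Big)+O(\Delta\mc N^{-2}).
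\end{equation}
On the other hand, $M=\sum_l(z_+-b_l)^{-3/2}(z_--b_l)^{-1/2}$, so \eqref{eq:flow} gives
\[
\frac{\dd M}{\dd\theta}=-\frac{3M'}{2M}+\frac{S_0}{2\overline M}.
\]
Together with \eqref{eq:dDelta}, this yields
\[
\frac{\dd}{\dd\theta}\log(\Delta^2|M|)=-\frac32\Big(\re\frac{M'}{M^2}+\frac{S_0}{|M|^2}\Big).
\]
Substituting into \eqref{eq:corr} gives \eqref{eq:trace}. \qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:LPP}}\label{sec:int}

In this section, constants depend only on $L$.

\subsection{Preliminaries}

\begin{lemma}\label{lem:F}
Along the solution of \eqref{eq:gap}, $\dd\mc F/\dd\theta=\mc E$ and $\dd\mc E/\dd\theta=-\Delta^2/4$.
\end{lemma}

\begin{proof}
Regard $\mc E$ and $\mc F$ as functions of independent variables $\theta,\mu,\Delta$. Their partial derivatives in $\theta$ are $-\Delta^2/4$ and $\mc E$. So it suffices to show that both are stationary in $(\mu,\Delta)$. For $\mc E$ this is exactly \eqref{eq:gap}.

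For $\mc F$, put $X=\sum1/E_l$, $Y=\sum\xi_l/E_l$ and $\tau_{lm}=\tanh\frac{t_l+t_m}2$. We have $\partial_\mu t_l=-1/E_l$ and $\Delta\partial_\Delta t_l=-\xi_l/E_l$. The addition formulas give
\[
\tau_{lm}\Big(\frac1{E_l}+\frac1{E_m}\Big)=\frac{\xi_l+\xi_m}{E_lE_m},\qquad\tau_{lm}\Big(\frac{\xi_l}{E_l}+\frac{\xi_m}{E_m}\Big)=1+\frac{\xi_l\xi_m-\Delta^2}{E_lE_m}.
\]
Summed over $l$ and $m$, these equal $2XY$ and $n^2+Y^2-\Delta^2X^2$. It follows that
\[
\partial_\mu\mc F=\tfrac12(X-\theta)(Y-r+s),\qquad\Delta\partial_\Delta\mc F=\tfrac14\big((Y-r+s)^2-\Delta^2(X-\theta)^2\big),
\]
and both vanish by \eqref{eq:gap}.
\end{proof}

\begin{lemma}\label{lem:hyp}
Under {\rm(i)} or {\rm(ii)} we have $\Delta^2|M|\asymp\mc N\asymp n\min(1,\Delta^3)$. Under {\rm(ii)} we also have $\mc N\asymp n^{-1/2}(\theta_*-\theta)^{3/2}$.
\end{lemma}

\begin{proof}
Assume (i). If $|\mu|>L$, then all $\xi_l$ have the same sign, and \eqref{eq:gap} gives $\min_l|\xi_l|/E_l\le1-2/L$. So in all cases $|\xi_l|\le2L+C\Delta\le C'\Delta$ for every $l$. Thus $\mc N\asymp n$, while $\mc N\le\Delta^2|M|\le n$.

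Assume (ii). The previous case, with a larger $L$, covers $\Delta\ge\Delta_0$ for any fixed $\Delta_0$. So let $\Delta$ be small. For $|\mu-\mu_*|\le1/(2L)$, the left side of \eqref{eq:balance} equals $\frac12f(\mu)+O(n\Delta^2)$, where $f(\mu)=\sum\operatorname{sgn}(\xi_l)\xi_l^{-2}$. Here $f(\mu_*)=0$ and $f'\asymp n$. Hence the unique root is $\mu=\mu_*+O(\Delta^2)$. This gives $S_0\asymp n$ and $S_1=f(\mu)+O(n\Delta^2)=O(n\Delta^2)$, which proves the first claim.

By \eqref{eq:dDelta}, we now have $\theta_*-\theta\asymp n\Delta^2$ for $\Delta\le1$. Since $\theta_*\le Ln$, also $\theta_*-\theta\asymp n$ for $\Delta\ge1$. The second claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By \eqref{eq:IZ}, we must bound
\[
\mc R(\theta):=\log Z-\mc F+\frac1{12}\log\frac{\Delta^2|M|}4-\zeta'(-1).
\]

First let $\Delta\ge n^3$. Then $\theta\le n^{-2}$, so $\log I(\theta)=O(1/n)$. The numbers $\sinh t_l$ differ from one another by $O(1/\Delta)$, and the mean of the $\tanh t_l$ is $(r-s)/n$. Hence $t_l=\frac12\log(r/s)+O(1/\Delta)$. Up to errors $O(n/\Delta)$, we therefore have
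\[
\theta\Delta=2\sqrt{rs},\qquad\theta E_l=n,\qquad\theta\xi_l=-\theta\mu=r-s,\qquad\Delta^2|M|=4rs/n .
\]
Substituting into \eqref{eq:F} gives
\[
\mc F=rs\log\theta+\tfrac32rs+\tfrac12\big(r^2\log r+s^2\log s-n^2\log n\big)+O(n^2/\Delta).
\]
Barnes' expansion reads
\[
\log\mathsf G(n+1)=\tfrac{n^2}2\log n-\tfrac34n^2+\tfrac n2\log2\pi-\tfrac1{12}\log n+\zeta'(-1)+O(1/n).
\]
Inserting it in \eqref{eq:IZ} for $r$, $s$ and $n$ shows that $\mc R=O(1/n)$ in this range.

Now let $\Delta<n^3$. The hypotheses of the theorem persist when $\theta$ is decreased. By Lemma \ref{lem:hyp}, Theorem \ref{thm:poly} applies at all smaller couplings if $C$ is large enough. With Lemma \ref{lem:F} it gives $\dd\mc R/\dd\theta=O(\Delta\mc N^{-2})$. By \eqref{eq:dDelta} and Lemma \ref{lem:hyp}, $|\dd\theta/\dd\Delta|\asymp\mc N\Delta^{-2}$. Therefore
\[
|\mc R(\theta)|\le\frac Cn+C\int_\Delta^{n^3}\frac{\dd y}{y\,n\min(1,y^3)}=O\Big(\frac{\log n}n+\frac1{n\Delta^3}\Big).
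\]
This proves \eqref{eq:main}. \qed

\subsection{Proof of Theorem \ref{thm:LPP}}
We first find the limits of $\mc E$ and $\mc F$ as $\theta\to x_*$. In this limit $\Delta\to0$ and $\mu\to\mu_*$, so $\mc E\to\sum p_i$. Likewise, the first three terms of \eqref{eq:F} tend to $x_*\sum p_i$. With $y_l=\ee^{t_l}$, the last three terms equal
\[
-rs\log\frac\Delta2+r\sum_l\log y_l-\frac12\sum_{l,m}\log(1+y_ly_m).
\]
Here $y_l\sim2\xi_l/\Delta$ for $l\le r$, and $y_l\sim\Delta/(2|\xi_l|)$ for $l>r$. The pairs with $l,m\le r$ cancel $r\sum_{l\le r}\log y_l$ in the limit, and the pairs with $l,m>r$ contribute $o(1)$. What remains tends to $-\sum_{l\le r<m}\log(\xi_l+|\xi_m|)=-\sum_{i,j}\log(p_i+q_j)$.

Lemma \ref{lem:F} and Taylor's formula now give
\[
\mc F(x)-x\sum_ip_i+\sum_{i,j}\log(p_i+q_j)=-\mc J(x),\qquad0<x<x_* .
\]
Part (b) follows from \eqref{eq:IZ}, \eqref{eq:LPP}, Theorem \ref{thm:main} and Lemma \ref{lem:hyp}.

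For part (a), fix $\epsilon>0$ and define $x_\epsilon$ by $\Delta(x_\epsilon)=\epsilon$. For $x\le x_\epsilon$, the last statement of (b), with a larger $L$, gives $\log\mathbb P(\mc L\le x)=-\mc J(x)+O_\epsilon(\log n)$. Evaluating $\sum|b_l-\mu|^{-1}$ at the midpoint of $(b_{r+1},b_r)$ shows that $x_*\le2Ln$. Hence $\mc J(x_\epsilon)\le\epsilon^2L^2n^2$. For $x\ge x_\epsilon$, monotonicity places both $\mc J(x)$ and $-\log\mathbb P(\mc L\le x)$ between $0$ and $\epsilon^2L^2n^2+O_\epsilon(\log n)$. As $\epsilon$ is arbitrary, (a) follows. \qed

\section{Proof of Theorem \ref{thm:static}}\label{sec:static}

Put $k=\beta/2$, and let $\mb a,\mb b\in[-L,L]^n$ be the diagonals of $A_n,B_n$. We use the following facts about the Dunkl kernel \cite{Op,dJ1,dJ2}. There is an entire function $\mathsf E(x,y)$, real for real arguments, with $\mathsf E(0,y)=1$ and $\mathsf E(\sigma x,\sigma y)=\mathsf E(x,y)$ for $\sigma\in S_n$, such that
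\begin{equation}\label{eq:dunkl}
\partial_{x_i}\mathsf E(x,y)+k\sum_{j\ne i}\frac{\mathsf E(x,y)-\mathsf E((ij)x,y)}{x_i-x_j}=y_i\,\mathsf E(x,y).
\end{equation}
Moreover, the average of $\mathsf E(x,\sigma y)$ over $\sigma\in S_n$ equals $\int\exp\tr(\mathrm{diag}(x)U\mathrm{diag}(y)U^*)\,\dd U$.

Let $\Psi_u(\sigma):=\mathsf E(ukn\,\mb a,\sigma\mb b)$. The integral $\mc I_n$ in the theorem is the mean of $\Psi_1$ over $S_n$. Multiplying \eqref{eq:dunkl} by $x_i$ and summing gives
\begin{equation}\label{eq:ode}
u\,\partial_u\Psi_u=k\,\mc H_u\Psi_u,\qquad(\mc H_uf)(\sigma):=un\langle\mb a,\sigma\mb b\rangle f(\sigma)+\sum_{i<j}\big(f((ij)\sigma)-f(\sigma)\big),
\end{equation}
with $\Psi_0=1$. This equation along rays was used by de Jeu \cite{dJ1} to bound the kernel.

The matrix $\mc H_u$ is symmetric and irreducible, with nonnegative off-diagonal entries. Let $\lambda(u)$ be its largest eigenvalue. Then $\lambda(0)=0$ and $|\lambda(u)-\lambda(u')|\le L^2n^2|u-u'|$. By dominated convergence, the theorem follows from the next two lemmas.

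\begin{lemma}
We have $\log\mc I_n=k\int_0^1\lambda(u)\,\dd u/u+O(n^{3/2}\log n)$.
\end{lemma}

\begin{proof}
Use the $L^2$ norm of the uniform probability measure on $S_n$. By \eqref{eq:ode}, $u\,\partial_u\log\|\Psi_u\|\le k\lambda(u)$. Since $\mc I_n\le\|\Psi_1\|$, this gives the upper bound.

For the lower bound, evaluate \eqref{eq:ode} at a point where $\Psi_u$ is minimal. This gives $\min\Psi_u\ge\ee^{-kL^2n^2u}$, and in particular $\min\Psi_{1/n}\ge\ee^{-Cn}$. We claim that for $u\le1$ and $\tau\ge2/n$,
\begin{equation}\label{eq:entries}
\text{every entry of }\ee^{\tau k\mc H_u}\text{ is at least }\exp\big(\tau k\lambda(u)-Cn\log n\big).
\end{equation}
Indeed, the matrix $\ee^{(\tau-2/n)k\mc H_u}$ has nonnegative entries. By considering its trace, one of its diagonal entries is at least $\ee^{(\tau-2/n)k\lambda(u)}/n!$. Any two permutations differ by $d<n$ transpositions, and the diagonal of $\mc H_u$ is $O(n^2)$. So the corresponding entry of $\ee^{k\mc H_u/n}$ is at least $\ee^{-Cn}(k/n)^d/d!\ge\ee^{-C'n\log n}$. Multiplying the three matrices proves \eqref{eq:entries}.

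Divide $[1/n,1]$ into $\lfloor\sqrt n\rfloor$ intervals $[u,u\ee^\tau]$, where $\tau=(\log n)/\lfloor\sqrt n\rfloor$. On each interval, the coefficient matrix in \eqref{eq:ode} differs from its initial value by a diagonal matrix with entries $O(n^2u\tau)$. Since the off-diagonal entries are nonnegative, comparison and \eqref{eq:entries} give
\[
\log\min\Psi_{u\ee^\tau}\ge\log\min\Psi_u+\tau k\lambda(u)-Cn\log n-Cn^2u\tau^2 .
\]
Sum over the intervals and use $\sum u\tau\le1$. The Riemann sum differs from the integral by $O(n^2\tau)$, and the total error is $O(n^{3/2}\log n)$.
\end{proof}

\begin{lemma}
For each $u\in(0,1]$ we have $\lambda(u)/n^2\to\Lambda(u)$.
\end{lemma}

\begin{proof}
Let $\Phi(\pi)$ be the functional in the definition of $\Lambda(u)$. Suppose first that the entries of $\mb a$ and $\mb b$ take finitely many fixed values $x_i$ and $y_j$, each with a positive limiting frequency.

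The matrix $\mc H_u$ commutes with left multiplication by the stabilizer of $\mb a$ and with right multiplication by the stabilizer of $\mb b$. Its Perron--Frobenius eigenvector therefore depends only on the table
\[
n_{ij}:=\#\{l:\ \mb a_l=x_i,\ (\sigma\mb b)_l=y_j\}.
\]
For $i\ne i'$ and $j\ne j'$, exactly $n_{ij}n_{i'j'}$ transpositions lower $n_{ij},n_{i'j'}$ by one and raise $n_{ij'},n_{i'j}$ by one. The reverse move is made by $(n_{ij'}+1)(n_{i'j}+1)$ transpositions. Transpositions of any other kind fix the table.

On functions of the table, $\mc H_u$ is thus similar to a symmetric matrix with the same diagonal and with off-diagonal entries
\[
\sqrt{n_{ij}n_{i'j'}(n_{ij'}+1)(n_{i'j}+1)} .
\]
Its row sums are
\[
un\sum_{i,j}x_iy_jn_{ij}+\frac12\sum_{i,j,i',j'}\Big(\sqrt{n_{ij}n_{i'j'}n_{ij'}n_{i'j}}-n_{ij}n_{i'j'}\Big)+O(n^{3/2})=n^2\,\Phi\Big(\frac{(n_{ij})}n\Big)+O(n^{3/2}).
\]
Here we used that the terms with $i=i'$ or $j=j'$ vanish. The largest eigenvalue is at most the largest row sum. Since $\Phi$ is continuous, $\limsup\lambda(u)/n^2\le\Lambda(u)$.

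For the converse, take a coupling $\pi$ with positive entries; such couplings are dense. Tables with given margins are parametrized by their entries outside the last row and column. Test the symmetric matrix against the indicator of a cube of side $\lfloor\sqrt n\rfloor$ about $n\pi$ in these coordinates. For large $n$, every point of the cube is a table, and $n_{ij}/n\to\pi_{ij}$ uniformly on the cube. All but a fraction $O(n^{-1/2})$ of the points have all their neighbors in the cube. The Rayleigh quotient is therefore $n^2\Phi(\pi)+o(n^2)$, which settles this case.

In general, partition $[-L,L]$ into intervals of length at most $\epsilon$ whose interior endpoints are not atoms of $\nu_A$ or $\nu_B$. Round the entries of $\mb a$ and $\mb b$ to the midpoints. Reassign the $o(n)$ entries lying in intervals of zero limiting mass. This changes the diagonal of $\mc H_u$, and hence $\lambda(u)$, by at most $C\epsilon n^2+o(n^2)$.

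The rounding changes $\Lambda(u)$ by at most $C\epsilon$. Indeed, rounding a coupling cannot decrease $\mc Q$, because the Hellinger affinity does not decrease under push-forward. Conversely, a coupling of the rounded measures can be spread over each rectangle in proportion to $\nu_A\otimes\nu_B$, and this leaves $\mc Q$ unchanged. Both operations change $\int xy\,\dd\pi$ by $O(\epsilon)$. Letting $\epsilon\to0$ completes the proof.
\end{proof}

\end{document}
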